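\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\sN}{\mathfrak S_N}
\newcommand{\sinf}{\mathfrak S_{\mathbb N}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\aff}{\widehat{\mathfrak{sl}_2}}
\DeclareMathOperator{\maj}{maj}

\title{An elementary proof of the Tsilevich--Vershik theorem on the serpentine representation and the basic representation of $\aff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove by two short inductions that the serpentine representation of the infinite symmetric group and the basic representation of $\aff$ are isomorphic as graded unitary $\slt$-modules. We also prove that no other Schur--Weyl representation has this property.
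\end{abstract}

\section{Introduction. Schur--Weyl representations and the basic $\aff$-module}

The serpentine representation of the infinite symmetric group $\sinf$ was introduced by Tsilevich and Vershik \cite{TV}, who identified its space with that of the basic representation $L_{0,1}$ of the affine Lie algebra $\aff$. It is built from the Schur--Weyl decompositions
\begin{equation}\label{sw}
(\C^2)^{\otimes N}=\bigoplus_{k=0}^nM_{2k+1}\otimes H_{(n+k,n-k)},\qquad N=2n.
\end{equation}
Here $M_j$ is the irreducible $\slt$-module of dimension $j$, and $H_\lambda$ is the irreducible $\sN$-module whose orthonormal Gelfand--Tsetlin basis consists of the standard tableaux of shape $\lambda$. Following \cite{SW}, call an isometry $\alpha_N:(\C^2)^{\otimes N}\to(\C^2)^{\otimes(N+2)}$ a {\it Schur--Weyl embedding} if it commutes with $\slt$ and $\sN$. The inductive limit of a chain $\alpha=(\alpha_0,\alpha_2,\ldots)$ of such embeddings is a {\it Schur--Weyl representation}. By Schur's lemma, its Hilbert space has the form
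\begin{equation}\label{swinf}
H^\alpha=\bigoplus_{k\ge0}M_{2k+1}\otimes H^\alpha_k,\qquad H^\alpha_k=\varinjlim_n H_{(n+k,n-k)}.
\end{equation}
Each $H_k^\alpha$ is irreducible, since an operator commuting with $\sinf$ compresses to the same scalar on all the $H_{(n+k,n-k)}$.

The main theorem of \cite{TV} says that exactly one of these representations, graded by the stable major index, is isomorphic to $L_{0,1}$ as a graded $\slt$-module. The proof there uses the realization of $L_{0,1}$ as a limit of fusion products \cite{FF}, Kedem's formula \cite{Kedem} for their graded multiplicities, and the Lascoux--Sch\"utzenberger formula for Kostka--Foulkes polynomials.

The shortest route to the isomorphism that we know in the literature is Kirillov's computation of the branching functions of $L_{0,1}$ (see \cite{Kir1} and \cite[Secs.~1.2--1.3]{Kir2}). It rests on two substantial theorems: the $q$-hook formula, needed here in its major index form \cite[Cor.~7.21.5]{St}, and the Weyl--Kac--Peterson character formula \cite[Ch.~12]{Kac}. Another route goes through paths and crystals \cite{DJKMO,NY}; see \cite{Tak,DJ} for recent combinatorial work in this direction.

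{\it Our goal is a proof that needs none of these results.} We show directly that, on both sides, the subspace of weight $2m$ and degree $d$ has dimension $p(d-m^2)$, where $p$ is the partition function. For tableaux this comes from adding one cell. For $L_{0,1}$ it comes from computing the norm of one vector. We use no symmetric functions, vertex operators, or crystals, and quote no character formula or $q$-series identity.

Both dimension formulas are classical, and the arguments have precedents. The polynomials in the first induction are the Rogers--Szeg\H{o} polynomials. They appear as finite versions of level~1 characters in Melzer \cite{Mel}, and Hikami \cite{Hik} used their three-term recurrence to describe multiplets of spin chains. A different recursion for the same statistic on binary words is given in \cite[Sec.~4]{Tak}. The second induction recovers the Frenkel--Kac--Segal decomposition of $L_{0,1}$ \cite{FK,Segal}. Its key identity is a coefficient form of the differential equation for their vertex operator, and proving an identity by showing that a norm vanishes is a familiar device in conformal field theory (see, e.g., \cite{GO}). Our contribution is the short direct derivation, together with a proof of the uniqueness assertion, for which \cite{TV} gives no separate argument.

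Section~\ref{sec:main} contains the definitions and the statement, Sec.~\ref{sec:proof} the whole proof, and Sec.~\ref{sec:iso} a corollary and an example.

\section{The main theorem}\label{sec:main}

\subsection{Serpentine tableaux and the stable major index}

Denote by $T_N$ the set of standard tableaux with $N$ cells and at most two rows. For $\tau\in T_N$, let $\Delta(\tau)\ge0$ be the difference of the row lengths, and let $[\tau]_l$ be the subtableau with entries $1,\ldots,l$. A {\it descent} of $\tau$ is an entry $j$ of the first row such that $j+1$ is in the second row. The {\it major index} $\maj(\tau)$ is the sum of the descents. The map $i_N:T_N\to T_{N+2}$ appends $N+1$ to the first row and $N+2$ to the second; it preserves $\Delta$.

For even $N$ and $\tau\in T_N$, put $r(\tau)=N^2/4-\maj(\tau)$. Let $\tau\in T_{N+2}$ and $\sigma=[\tau]_N$. Two consecutive numbers cannot both be descents, so $\maj(\tau)-\maj(\sigma)$ is $0$, $N$, or $N+1$. The last case occurs exactly when $N+1$ is a descent. Since $(N+2)^2/4-N^2/4=N+1$, we get
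\begin{equation}\label{stable}
r(\tau)=r(\sigma)\iff\tau=i_N(\sigma).
\end{equation}
Thus $\Delta$ and $r$ are well defined on the increasing union $\T$ of the sets $T_0,T_2,T_4,\ldots$ under the maps $i_N$. We regard the elements of $\T$ as infinite tableaux and call them {\it serpentine}; the function $r$ is the {\it stable major index}. By Young's orthogonal form, $i_N$ acting on the second factors in~\eqref{sw} is a Schur--Weyl embedding.

\begin{definition}[\cite{TV}]
The serpentine representation $\Pi$ is the Schur--Weyl representation given by the chain $(i_0,i_2,\ldots)$. Its space is
$$
H_\Pi=\bigoplus_{\tau\in\T}M_{\Delta(\tau)+1}\otimes\tau,
$$
and the grading $\deg_r$ assigns the degree $r(\tau)$ to the summand indexed by $\tau$.
\end{definition}

The $k$th irreducible component $\Pi_k$ in~\eqref{swinf} is spanned by the set $\T_k=\{\tau\in\T:\Delta(\tau)=2k\}$.

To state uniqueness, we need $\deg_r$ in an arbitrary Schur--Weyl representation. For $\sigma\in T_N$, let $E_\sigma\in\C[\sN]$ be the Gelfand--Tsetlin idempotent: in every $H_\lambda$ with $|\lambda|\ge N$, it is the orthogonal projection onto the span of the tableaux extending $\sigma$. All these idempotents commute. For even $N$, set $R_N=\sum_{\sigma\in T_N}r(\sigma)E_\sigma$, so that $R_N\tau=r([\tau]_N)\tau$.

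\begin{definition}\label{def:deg}
A vector $\xi$ of a Schur--Weyl representation is homogeneous, with $\deg_r\xi=d$, if $R_N\xi=d\xi$ for all sufficiently large even $N$.
\end{definition}

In $H_\Pi$ this is the grading defined above.

\subsection{The basic module and the statement of the theorem}

Let $e,h,f$ be the standard basis of $\slt$. Write $x_i=x\otimes t^i\in\aff$, and embed $\slt$ by $x\mapsto x_0$. In the basic module $L=L_{0,1}$ the central element acts as $1$, so
\begin{equation}\label{rel}
\begin{aligned}
{}[h_i,h_j]&=2i\delta_{i,-j},&\qquad [e_i,f_j]&=h_{i+j}+i\delta_{i,-j},\\
[h_i,e_j]&=2e_{i+j},& [h_i,f_j]&=-2f_{i+j}.
\end{aligned}
\end{equation}
The module $L$ is irreducible and is generated by a vector $v_0$ killed by all $x_i$ with $i\ge0$. In the homogeneous grading $\deg_H$, the vector $v_0$ has degree $0$ and $x_i$ lowers the degree by $i$. Hence there are no negative degrees, and the part of degree $0$ is $\C v_0$.

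We use only two further standard properties of $L$ \cite[Secs.~10.1, 11.7]{Kac}. It is {\it integrable}: for each of the $\slt$-triples $(e_0,h_0,f_0)$ and $(f_1,1-h_0,e_{-1})$, it is a sum of finite-dimensional modules. It is also {\it unitary}: it has a positive definite inner product for which $e_i^*=f_{-i}$, $h_i^*=h_{-i}$, and vectors of different degrees are orthogonal. As usual, unitary isomorphisms are extended to Hilbert completions by continuity.

\begin{theorem}[Tsilevich--Vershik]\label{th}
The graded $\slt$-modules $(L_{0,1},\deg_H)$ and $(H_\Pi,\deg_r)$ are unitarily isomorphic. Every Schur--Weyl representation with this property is unitarily equivalent to the serpentine one.
\end{theorem}

\noindent{\bf Remarks. 1.} The grading has to be tied to tableaux, as in Definition~\ref{def:deg}, for the second assertion to make sense: by~\eqref{swinf}, all Schur--Weyl representations are isomorphic as ungraded $\slt$-modules.

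\smallskip\noindent{\bf 2.} The introduction of \cite{TV} phrases uniqueness in terms of chains of embeddings that preserve $r$. This version is also proved in Step~4 below.

\section{Proof of the main theorem}\label{sec:proof}

For $V=H_\Pi$ or $V=L$ and $m,d\in\Z$, let $V(m,d)$ be the subspace of vectors of degree $d$ on which $h$ acts as $2m$. All weights in both modules are even. Put $(q)_a=(1-q)\cdots(1-q^a)$, with $(q)_0=1$. Then $1/(q)_\infty=\sum_j p(j)q^j$, where $p(j)$ is the number of partitions of $j$ (zero for $j<0$).

\medskip\noindent{\bf 1. Tableaux: adding one cell.}

\begin{proposition}\label{prop:tab}
$\dim H_\Pi(m,d)=p(d-m^2)$.
\end{proposition}

\begin{proof}
Let $S_j=z^j+z^{j-2}+\dots+z^{-j}$ be the character of $M_{j+1}$, and let $S_{-1}=0$. For all $N\ge0$, put
$$
\chi_N=\sum_{\tau\in T_N}q^{\maj(\tau)}S_{\Delta(\tau)}.
$$
Adding a cell to a tableau either raises $\Delta$ by one or, if $\Delta>0$, lowers it by one. Since $(z+z^{-1})S_j=S_{j+1}+S_{j-1}$, it follows that
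$$
(z+z^{-1})\chi_N=\sum_{\tau\in T_{N+1}}q^{\maj([\tau]_N)}S_{\Delta(\tau)}.
$$
For $N\ge1$, this differs from $\chi_{N+1}$ only in the terms where $N$ is a descent, that is, where $\tau=i_{N-1}(\sigma)$ with $\sigma\in T_{N-1}$. Such a term equals $q^{\maj(\sigma)}S_{\Delta(\sigma)}$ here and has an extra factor $q^N$ in $\chi_{N+1}$. Therefore
\begin{equation}\label{rec}
\chi_{N+1}=(z+z^{-1})\chi_N-(1-q^N)\chi_{N-1}.
\end{equation}
Starting from $\chi_0=1$ and $\chi_1=z+z^{-1}$, we obtain by induction
\begin{equation}\label{RS}
\chi_N=\sum_{a+b=N,\ a,b\ge0}\frac{(q)_N}{(q)_a(q)_b}\,z^{a-b}.
\end{equation}
Indeed, for $a+b=N+1$ the coefficient of $z^{a-b}$ on the right of~\eqref{rec} is
$$
\frac{(q)_N}{(q)_a(q)_b}\Big((1-q^a)+(1-q^b)-(1-q^a)(1-q^b)\Big)=\frac{(q)_{N+1}}{(q)_a(q)_b}.
$$

Now let $N=2n$ with $n\ge|m|$, and take the coefficient of $z^{2m}$ in~\eqref{RS}, so that $a=n+m$ and $b=n-m$. Replacing $q$ by $q^{-1}$ multiplies the fraction by $q^{-ab}=q^{m^2-n^2}$. Hence
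\begin{equation}\label{fin}
\sum_{\tau\in T_{2n},\ \Delta(\tau)\ge2|m|}q^{r(\tau)}=q^{m^2}\frac{(q)_{2n}}{(q)_{n+m}(q)_{n-m}}.
\end{equation}
As $n\to\infty$, the coefficient of $q^d$ on the left increases to $\dim H_\Pi(m,d)$, and the right-hand side tends coefficientwise to $q^{m^2}/(q)_\infty$.
\end{proof}

\noindent{\bf 2. The basic module: computing one norm.}

\begin{proposition}\label{prop:aff}
$\dim L(m,d)=p(d-m^2)$.
\end{proposition}

\begin{proof}
Opposite weights of a finite-dimensional $\slt$-module have equal multiplicities. Applied to the two triples, this shows that $\dim L(m,d)$ is invariant under
$$
(m,d)\mapsto(-m,d)\qquad\text{and}\qquad(m,d)\mapsto(1-m,\,d+1-2m).
$$
These maps preserve $d-m^2$, and by composing them we can move any $m$ to $0$. So $\dim L(m,d)=\dim L(0,d-m^2)$. In particular,
\begin{equation}\label{ext}
L(m,d)=0\ \text{ for }d<m^2,\qquad L(m,m^2)=\C v_m,\quad\|v_m\|=1.
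\end{equation}

Let $P=\C[h_{-1},h_{-2},\ldots]$. For $j>0$ we have $h_jv_m=0$, so $h_j$ acts on $Pv_m$ as $2j\,\partial/\partial h_{-j}$. Every nonzero polynomial can be differentiated to a nonzero constant, so the map $P\to Pv_m$ is injective. Thus the part of $Pv_m$ of degree $d$ has dimension $p(d-m^2)$. It remains to prove that $\bigoplus_mPv_m$ is all of $L$. This sum contains $v_0$ and is stable under all $h_i$, so it suffices to show that it is stable under all $e_i$ and $f_i$.

Fix $m$, and for $s\in\Z$ put
$$
u_s=e_{-2m-s}v_m\in L\big(m+1,\,(m+1)^2+s-1\big).
$$
By~\eqref{ext}, we have $u_s=0$ for $s\le0$, $u_1\in\C v_{m+1}$, and $f_{2m+s}v_m=0$ for $s\ge0$. Since $[f_i,e_{-i}]=i-h_0$ and $[h_j,e_i]=2e_{i+j}$, we get
\begin{equation}\label{u}
\|u_s\|^2=s\quad(s\ge0),\qquad h_ju_s=2u_{s-j}\quad(j>0).
\end{equation}
We claim that the vectors
$$
w_s=(s-1)u_s-\sum_{j\ge1}h_{-j}u_{s-j}
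$$
all vanish. This is clear for $s\le0$. Let $s\ge1$ and assume it for smaller indices. For $i>0$, by~\eqref{rel} and~\eqref{u},
$$
h_iw_s=2(s-1)u_{s-i}-2iu_{s-i}-2\sum_{j\ge1}h_{-j}u_{s-i-j}=2w_{s-i}=0.
$$
So $w_s$ is orthogonal to every $h_{-j}u_{s-j}$, and $\|w_s\|^2=(s-1)\langle w_s,u_s\rangle$. But~\eqref{u} gives
$$
\langle w_s,u_s\rangle=(s-1)s-2\sum_{j=1}^{s-1}(s-j)=0,
$$
which proves the claim.

For $s\ge2$, the equation $w_s=0$ expresses $u_s$ through $u_1,\ldots,u_{s-1}$ with coefficients in $P$. Hence $e_iv_m\in Pv_{m+1}$ for all $i$. Moving $e_i$ to the right by the rule $e_ih_{-j}=h_{-j}e_i-2e_{i-j}$, we conclude that $e_iPv_m\subset Pv_{m+1}$. Finally, \eqref{rel}, \eqref{ext}, and the adjointness relations are unchanged by the substitution $e\leftrightarrow f$, $h\mapsto-h$, $m\mapsto-m$. So the same argument gives $f_iPv_m\subset Pv_{m-1}$.
\end{proof}

\noindent{\bf 3. The isomorphism.}
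By Propositions~\ref{prop:tab} and~\ref{prop:aff}, the parts of degree $d$ in $L$ and in $H_\Pi$ are finite-dimensional unitary $\slt$-modules with the same weight multiplicities. They are therefore orthogonal sums of the same irreducible modules. An invariant inner product on an irreducible module is unique up to a factor, so the two parts are unitarily isomorphic. The orthogonal sum of these isomorphisms over $d$ is the required one.

\medskip\noindent{\bf 4. Uniqueness.}
In this step $N=2n$ is even. Let $H^\alpha$ be a Schur--Weyl representation with the stated property, and fix $k$. Since $\T_k$ is nonempty, Step~3 shows that $L$ contains a homogeneous copy of $M_{2k+1}$. Hence $H_k^\alpha$ contains a vector $\xi\ne0$ with $R_N\xi=d\xi$ for all $N\ge N_0$, for some $d$ and some even $N_0$. The projections $E_\sigma$, $\sigma\in T_{N_0}$, sum to the identity on $H^\alpha_k$ and commute with all $R_N$. So we may also assume that $E_\sigma\xi=\xi$ for one such $\sigma$, and that $\|\xi\|=1$. Let $\tau\in\T$ be the serpentine continuation of $\sigma$.

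For $N\ge N_0$, let $\xi_N$ be the orthogonal projection of $\xi$ to the subspace $H_{(n+k,n-k)}$ of $H_k^\alpha$. This projection commutes with $\sN$. Thus every tableau $\rho$ occurring in $\xi_N$ extends $\sigma$ and satisfies $r([\rho]_l)=d$ for $l=N_0,N_0+2,\ldots,N$. By~\eqref{stable}, $\xi_N$ is a multiple of $[\tau]_N$. Since $\xi_N\to\xi$, we conclude that $\tau\in\T_k$ and
$$
\langle g\xi,\xi\rangle=\lim_{N\to\infty}\langle g\xi_N,\xi_N\rangle=\langle\Pi_k(g)\tau,\tau\rangle,\qquad g\in\sinf.
$$
Both representations are irreducible, so $g\xi\mapsto\Pi_k(g)\tau$ extends to a unitary equivalence of $H_k^\alpha$ with $\Pi_k$. Summing over $k$ in~\eqref{swinf} gives a unitary map $H^\alpha\to H_\Pi$ that commutes with $\slt$ and $\sinf$, and hence preserves $\deg_r$. This proves Theorem~\ref{th}.\qed

\medskip
For the version in Remark~2, suppose that $\alpha_N$ itself preserves $r$. It commutes with $E_\sigma$, so it sends a tableau $\sigma\in H_{(n+k,n-k)}$ to a combination of extensions of $\sigma$. By~\eqref{stable}, this combination is a multiple of $i_N(\sigma)$. By Schur's lemma, $\alpha_N$ then equals $i_N$ up to a phase factor on each summand of~\eqref{sw}. Such factors do not change the inductive limit.

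\section{The isomorphism in more detail}\label{sec:iso}

Like the proof in \cite{TV}, ours does not single out one isomorphism. It does show exactly how much freedom there is.

\begin{corollary}
The number of tableaux $\tau\in\T_k$ with $r(\tau)=d$ is
$$
\mu_{k,d}=p(d-k^2)-p\big(d-(k+1)^2\big).
$$
The product of unitary groups $\prod_{k,d}U(\mu_{k,d})$ acts simply transitively on the set of isomorphisms in Theorem~{\rm\ref{th}}.
\end{corollary}

\begin{proof}
The number in question is $\dim H_\Pi(k,d)-\dim H_\Pi(k+1,d)$. It is also the multiplicity of $M_{2k+1}$ in degree $d$, so the second claim follows from Schur's lemma.
\end{proof}

\noindent{\bf Example.} The six tableaux of $T_4$, listed by their second rows, are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
second row & $2,4$ & $4$ & $3,4$ & $3$ & $2$ & empty\\
\hline
$\Delta(\tau)$ & 0 & 2 & 0 & 2 & 2 & 4\\
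\hline
$r(\tau)$ & 0 & 1 & 2 & 2 & 3 & 4\\
\hline
\end{tabular}
\end{center}
For $m=0,1,2$, both sides of~\eqref{fin} equal $1+q+2q^2+q^3+q^4$, $q+q^2+q^3+q^4$, and $q^4$, respectively. Under any isomorphism in Theorem~\ref{th}, the first tableau corresponds to $\C v_0$, the second to the span of $e_{-1}v_0$, $h_{-1}v_0$, $f_{-1}v_0$, and the last to the $\slt$-module generated by $v_2$.

\end{document}
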